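\documentclass[aps,prb,onecolumn,floatfix]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title{Calculating the current fluctuations of Markovian dynamics in a doubly logarithmic number of linear steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the polynomial system by which Andrieux characterized the current fluctuations of Markov chains.
The system reduces to one equation per state, for which Newton's method obeys a sharp error bound that is the same on every network.
Each point of the generating function then follows from a number of resistor-network problems that is doubly logarithmic in the accuracy and bounded independently of the transition probabilities.
As an application, we obtain an optimal bound on the nonlinear response and on the third cumulant of the most precise current, at any distance from equilibrium.
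\end{abstract}

\maketitle

\section{Context and objectives}

The current generating function of a Markov chain determines its fluctuations as well as its nonlinear response along dynamical equivalence classes \cite{A12b,A12c,A22,A25}.
Andrieux \cite{A23} showed that, for prescribed mean currents, this function can be obtained from a system of cubic equations with one unknown per edge.
That work asserts the uniqueness of the solution without proof. It does not say how the solution can be reached, or at what cost.

Other approaches settle part of the problem.
The theory of exponential families of Markov chains shows that the mean currents determine the dynamics within a class \cite{N05,HW16}, but it is not a method of solution.
The joint rate function of densities and currents is explicit \cite{MN08,BFG15}, but it must still be minimized over the densities.
Perron eigenvalues can be calculated in nearly linear time, with a polylogarithmic dependence on the accuracy and on the condition numbers \cite{AJSS19}. Prescribing the currents then requires an additional search over one counting parameter per independent cycle.

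In this paper we give a method of solution with a complete error analysis.
We reduce the polynomial system to $N$ equations, where $N$ is the number of states (Theorem 1).
Our main result is that the componentwise error of Newton's method for these equations is controlled by a single function of one variable, whatever the network, the transition probabilities and the currents (Theorem 2).
As a consequence, a point of the generating function is obtained to accuracy $\epsilon$ from $O(\ln\ln(1/\epsilon))$ linear systems, after an initial phase that is also doubly logarithmic.
The system of Ref.~\cite{A23} itself is solved with $O([\ln N+\ln\ln(1/\epsilon)]\ln\ln(1/\epsilon))$ linear systems, up to a doubly logarithmic dependence on the data, and in nearly linear time (Theorem 3).
Finally, we show that the cumulants of the most precise current of any network obey $K_1K_3<\frac32K_2^2$, with an optimal constant (Theorem 4).

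\section{Markov chains, currents and generating function}

Let $\bar P$ be an irreducible transition matrix on $N$ states that satisfies detailed balance with respect to $\bar\pi$.
Its graph has $E$ edges between distinct states, and self-transitions are allowed.
We set
\begin{equation}
\phi_i=\sqrt{\bar\pi_i}\, ,\qquad W_{ij}=\sqrt{\bar P_{ij}\bar P_{ji}}=\phi_i\bar P_{ij}/\phi_j\, .
\end{equation}
The matrix $W$ is symmetric, satisfies $W\phi=\phi$, and has operator norm $1$.
Sums over pairs $(i,j)$ run over the ordered pairs with $W_{ij}>0$, including $i=j$.
Products, quotients and inequalities between vectors are componentwise, and $|x|$ is the Euclidean norm.

A current is an antisymmetric matrix $J$, supported on the edges, with $\sum_jJ_{ij}=0$.
It is determined by its values $J_\alpha$ on the $E-N+1$ chords of a spanning tree. Each chord closes a fundamental cycle, oriented as the chord \cite{S76}.
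We will use
\begin{equation}
a_{ij}=\tfrac12|J_{ij}|\, ,\qquad d_i=\sum_ja_{ij}\, ,\qquad \|J\|=\sum_id_i=\sum_{i<j}|J_{ij}|\, .
\end{equation}
The states with $d_i>0$ form the active set $S$, and $d_{\min}$ is the smallest $d_i$ on $S$.

Let $G_\alpha(T)$ be the net number of crossings of the chord $\alpha$ in $T$ steps. The generating function
\begin{equation}
q(\pmb s)=\lim_{T\to\infty}\frac1T\ln\Big\langle\exp\sum_\alpha s_\alpha G_\alpha(T)\Big\rangle
\end{equation}
is the logarithm of the Perron root of $\bar P\circ Z(\pmb s)$. Here $\circ$ is the entrywise product, and $Z_{ij}$ equals $e^{\pm s_\alpha}$ on the two orientations of the chord $\alpha$ and $1$ elsewhere.
With $\psi$ the right Perron vector, the chains
\begin{equation}
P^*(\pmb s)=e^{-q(\pmb s)}\diag(\psi)^{-1}[\bar P\circ Z(\pmb s)]\diag(\psi)
\end{equation}
form the equivalence class of $\bar P$.

We recall the following facts \cite{A12c,A25,HW16}.
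The chain $P^*(\pmb s)$ has affinities $\pmb A=2\pmb s$ and generating function $q(\pmb s+\cdot\,)-q(\pmb s)$.
Its mean currents are $\nabla q(\pmb s)$, and its covariance matrix $C=\nabla^2q(\pmb s)$ is positive definite.
Every irreducible chain $P$ in which each transition has a reverse belongs to such a class, with $W_{ij}$ proportional to $\sqrt{P_{ij}P_{ji}}$.
As in Ref.~\cite{A23}, we take the equilibrium member $\bar P$ of the class as given.

The system of Ref.~\cite{A23} determines the stationary fluxes $F_{ij}=\pi_iP^*_{ij}$ and the factor $\gamma=e^{-2q}$ from the current:
\begin{equation}
F_{ij}-F_{ji}=J_{ij}\, ,\qquad F_{ij}F_{ji}=\gamma\,W_{ij}^2\,\pi_i\pi_j\, ,\qquad \pi_i=\sum_jF_{ij}\, ,\qquad\sum_i\pi_i=1\, .
\label{poly}
\end{equation}
It is written there in terms of cycle weights, which are affine coordinates for $F$ at fixed $J$.
We call a solution \emph{admissible} if $\gamma>0$ and if $F_{ij}$ is positive on the allowed transitions and zero elsewhere.
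For $J=0$ the only admissible solution is the equilibrium one, by the Perron--Frobenius theorem. From now on $J\ne0$.

\section{Reduction to one equation per state}

Write $\rho=e^q=\gamma^{-1/2}$ and $\pi_i=\rho x_i^2$.
The first two equations of (\ref{poly}) give $F_{ij}=t_{ij}+J_{ij}/2$, where
\begin{equation}
t_{ij}(x)=\sqrt{a_{ij}^2+W_{ij}^2x_i^2x_j^2}\, .
\end{equation}
This square root is familiar from the joint rate function of densities and currents \cite{MN08,BFG15}.
Since $\sum_jJ_{ij}=0$, the third equation becomes $\rho x_i^2=\sum_jt_{ij}$, that is,
\begin{equation}
\rho\,x_i=f_i(x)\equiv\sum_j\sqrt{\frac{a_{ij}^2}{x_i^2}+W_{ij}^2x_j^2}\, ,\qquad i=1,\dots,N\, .
\label{main}
\end{equation}
The admissible solutions of (\ref{poly}) thus correspond to the positive solutions of (\ref{main}) with $\rho|x|^2=1$.
We first fix $q>0$ and ignore this normalization.

For $x>0$ we split $t_{ij}=b_{ij}+c_{ij}$ and define
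\begin{equation}
b_{ij}=\frac{a_{ij}^2}{t_{ij}}\, ,\qquad c_{ij}=\frac{W_{ij}^2x_i^2x_j^2}{t_{ij}}\, ,\qquad b_i=\sum_jb_{ij}\, ,\qquad V_{ij}=\frac{c_{ij}}{x_ix_j}\, .
\end{equation}
Note that $b_{ij}\le a_{ij}$ and $0<V_{ij}\le W_{ij}$.
The Jacobian of $\rho x-f(x)$ is the symmetric matrix
\begin{equation}
H(x)=D-V\, ,\qquad D=\diag(\rho+b_i/x_i^2)\, .
\label{H}
\end{equation}
Its eigenvalues are at least $\rho-1$.
Since $D^{-1}V\le W/\rho$ entrywise and the graph is connected, the series $H^{-1}=\sum_{k\geq0}(D^{-1}V)^kD^{-1}$ converges to a matrix with positive entries.
From $f(x)=Vx+b/x$ we get $\rho x-f(x)=Hx-2b/x$, so that a Newton step reads
\begin{equation}
x^+=2\,H(x)^{-1}\,\frac{b(x)}{x}>0\, .
\label{newton}
\end{equation}

Each step is a resistor-network problem.
Indeed, $\diag(\phi)H\diag(\phi)$ is a Kirchhoff matrix with conductances $\phi_iV_{ij}\phi_j$, and its row sums, which represent leaks to the ground, are at least $(\rho-1)\bar\pi_i$.
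Moreover $H(x)$ and $b(x)/x$ depend only on the active components of $x$, because $V_{ij}=W_{ij}$ and $b_{ij}=0$ when $a_{ij}=0$.\\

{\bf Theorem 1}: (a) For every $q>0$, Eq.~(\ref{main}) has a unique positive solution $x^*$, and
\begin{equation}
d_i/\rho\le x_i^{*2}\, ,\qquad |x^*|^2\le\|J\|/(\rho-1)\, .
\label{apriori}
\end{equation}
Define
\begin{equation}
n(q)=\rho|x^*|^2\, ,\qquad\theta_{ij}=\arsinh\frac{J_{ij}}{2W_{ij}x_i^*x_j^*}\, ,\qquad s_\alpha=\sum_{(i\to j)\,\in\,\text{cycle }\alpha}\theta_{ij}\, .
\label{readout}
\end{equation}
The generating function takes the value $q$ at $\pmb s$, and $P^*(\pmb s)$ has fluxes $(t_{ij}+J_{ij}/2)/n$ and current $J/n$.
Every $\pmb s\ne0$ is obtained in this way.

(b) The system (\ref{poly}) has an admissible solution if and only if $\|J\|<1$. This solution is unique and satisfies
\begin{equation}
\tfrac12\phi_{\min}\|J\|^2\le1-e^{-q}\le\|J\|\, .
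\label{bracket}
\end{equation}

{\it Demonstration}: Each term of $f_i$ is the Euclidean norm of two nonnegative convex functions, so $f_i$ is convex. Hence, for all $x,y>0$,
\begin{equation}
\rho y-f(y)\le H(x)\,(y-x^+)\, .
\label{tangent}
\end{equation}
Taking $y=x^+$ shows that $\rho x^+\le f(x^+)$.
Any $x>0$ with $\rho x\le f(x)$ satisfies $x^+-x=H^{-1}[f(x)-\rho x]\ge0$, and also
\[
\rho|x|^2\le\sum_{ij}t_{ij}\le\|J\|+x^TWx\le\|J\|+|x|^2\, .
\]
The Newton iterates therefore increase after the first step and are bounded, so they converge to a positive solution $x^*$.
This also gives the upper bound in (\ref{apriori}). The lower bound follows from $t_{ij}\ge a_{ij}$.

If $y$ is any positive solution, (\ref{tangent}) and the positivity of $H^{-1}$ give
\begin{equation}
x^+\le y\qquad\text{for all }x>0\, .
\label{below}
\end{equation}
Solutions are fixed points of (\ref{newton}). Applying (\ref{below}) to two solutions, in both orders, proves uniqueness.

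In the rest of this demonstration $x=x^*$ and $p_i=\rho x_i^2$.
We have $t_{ij}+J_{ij}/2=W_{ij}e^{\theta_{ij}}x_ix_j$, and the row and column sums of this matrix are the $p_i$.
Thus $x$ is a left and right Perron vector of $W\circ e^\theta$, with root $\rho$.
The antisymmetric matrices $\theta$ and $\ln Z(\pmb s)$ have the same sums around the fundamental cycles, so they differ by a gradient.
Hence $W\circ e^\theta$ is diagonally similar to $\bar P\circ Z(\pmb s)$, and $P^*_{ij}(\pmb s)=(t_{ij}+J_{ij}/2)/p_i$ has stationary distribution $p/n$.

Next, $t_{ij}-W_{ij}x_ix_j\ge b_{ij}/2$, so any positive solution of (\ref{main}) satisfies $\rho x-Wx\ge b/(2x)$.
The scalar product with $\phi$ gives
\[
(\rho-1)\,\phi\cdot x\ge\frac{\phi_{\min}}{2|x|}\sum_ib_i\ge\frac{\phi_{\min}\|J\|^2}{2|x|\,n}\, ,
\]
where we used the Cauchy--Schwarz inequality and $\sum_{ij}t_{ij}=n$.
In particular there is no positive solution with $\rho\le1$.
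For $\pmb s\ne0$ the chain $P^*(\pmb s)$ violates detailed balance, so its fluxes solve (\ref{poly}) for some $J\ne0$, necessarily with $q>0$. This completes (a).

With $\phi\cdot x\le|x|$ and (\ref{apriori}) we obtain
\begin{equation}
\frac{\phi_{\min}\|J\|^2}{2(1-e^{-q})}\le n^2\, ,\qquad\|J\|<n\le\frac{\|J\|}{1-e^{-q}}\, .
\label{nbounds}
\end{equation}
Therefore $n\to\infty$ as $q\to0$, and $n\to\|J\|$ as $q\to\infty$.

It remains to show that $n$ is strictly decreasing.
The solution is smooth in $q$ because $H$ is invertible. Let a dot denote $d/dq$ and set $w=-2\dot x/x$.
Equation (\ref{main}) and its derivative read
\begin{equation}
Hx=2b/x\, ,\qquad H(wx)=2\rho x\, .
\label{w}
\end{equation}
Their difference is $H[(w-1)x]=2(p-b)/x$, and $p_i-b_i=\sum_jc_{ij}>0$. Hence $w_i>1$ for all $i$.
The symmetry of $H$ and (\ref{w}) give the first of the relations
\begin{equation}
\sum_ib_iw_i=n\, ,\qquad-\dot n=\sum_ip_i(w_i-1)=\sum_{ij}c_{ij}w_i\ge n-\|J\|>0\, .
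\label{ndot}
\end{equation}
The others follow from $\dot p_i=p_i(1-w_i)$ and $\sum_ib_i\le\|J\|$.
Thus $n(q)=1$ has a root if and only if $\|J\|<1$, and the root is unique. Setting $n=1$ in (\ref{nbounds}) gives (\ref{bracket}). $\square$\\

Part (b) proves the uniqueness asserted in Ref.~\cite{A23}. As noted above, uniqueness can also be deduced from Refs.~\cite{N05,HW16}.
What we need below is the constructive form (a), which parametrizes the generating function by its value $q$ and by the direction of the current.\\

{\bf Example: Disordered ring.} Consider a ring of $N$ states without self-transitions, carrying the current $J$ through each edge.
Equation (\ref{main}) becomes
\[
\rho x_i=\sqrt{\frac{J^2}{4x_i^2}+W_{i,i-1}^2x_{i-1}^2}+\sqrt{\frac{J^2}{4x_i^2}+W_{i,i+1}^2x_{i+1}^2}\, ,
\]
and an admissible solution exists when $N|J|<1$.
For the homogeneous ring, $W_{i,i\pm1}=1/2$, we find $x_i^{*2}=|J|/\sqrt{\rho^2-1}$ and $n=N|J|/\sqrt{1-e^{-2q}}$.

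\section{A Newton method with the same error bound on all networks}

The monotone convergence of Newton's method for convex equations with inverse-positive Jacobians is classical \cite{OR70,CKMS02}, but it provides no rate.
General convergence estimates, such as those for monotone polynomial systems \cite{EKL10}, depend on the dimension and on the coefficients.
Here the eigenvalues of $H$ can be arbitrarily small and its entries arbitrarily disparate. These features drop out when errors are measured componentwise.\\

{\bf Theorem 2}: Let $g(r)=(r^3+3/r)/4$. For every chain $\bar P$, every current $J\ne0$, every $q>0$ and every $x>0$,
\begin{equation}
1\le\frac{x_i^*}{x_i^+}\le\max_{k\in S}\,g\!\left(\frac{x_k}{x_k^*}\right)\qquad\text{for all states }i\, .
\label{universal}
\end{equation}
The function $g$ cannot be decreased at any $r>0$.\\

{\it Demonstration}: The left inequality is (\ref{below}).
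Let $r=x/x^*$ and let $\Gamma$ be the maximum in (\ref{universal}).
Unstarred quantities are evaluated at $x$, and $t^*=t(x^*)$.
Using $\rho x_i^{*2}=\sum_jt^*_{ij}$ in (\ref{H}),
\begin{equation}
x_i\,[H(x)x^*]_i=\sum_j\left(r_it^*_{ij}+\frac{b_{ij}}{r_i}-\frac{c_{ij}}{r_j}\right).
\label{Hxstar}
\end{equation}
We drop the indices on $a,b,c,t,t^*$.
By definition $t^2=a^2+ct$ and $t^{*2}=a^2+ct/(r_ir_j)^2$.
The inequality of arithmetic and geometric means gives
\begin{equation}
t\,t^*\le\frac12\left(r_ir_j\,t^{*2}+\frac{t^2}{r_ir_j}\right)=\frac{ct}{r_ir_j}+\frac{a^2}2\left(r_ir_j+\frac1{r_ir_j}\right).
\label{amgm}
\end{equation}
After multiplication by $r_i/t$, the first term on the right cancels the last term of (\ref{Hxstar}).
The transition probabilities then survive only in the common factor $b_{ij}$:
\[
x_i\,[H(x)x^*]_i\le\sum_j\frac{b_{ij}}2\left(r_i^2r_j+\frac1{r_j}+\frac2{r_i}\right)\le\sum_j2b_{ij}\left[\frac23\,g(r_i)+\frac13\,g(r_j)\right],
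\]
where we used $r_i^2r_j\le(2r_i^3+r_j^3)/3$.
Only pairs of active states contribute, so the right side is at most $2\Gamma b_i$.
Hence $H(x)x^*\le2\Gamma b/x=\Gamma H(x)x^+$. Multiplying by the positive matrix $H(x)^{-1}$ proves (\ref{universal}).

For optimality, take the homogeneous ring and $x=rx^*$ with a scalar $r$. The only loss occurs in (\ref{amgm}), and
\[
\frac{x_i^*}{x_i^+}=g(r)-\frac r{4a^2}\left(rt^*-\frac tr\right)^2 .
\]
As $q\to0$ we have $t^*\to\infty$, while $(rt^*)^2-(t/r)^2=a^2(r^2-r^{-2})$ stays fixed. The last term therefore tends to zero. $\square$\\

The function $g$ is the error map of Newton's method for the scalar equation $x=x^{-3}$. No network is harder to solve than this one equation.
Since $\ln g(e^u)$ is the cumulant generating function of a centered variable with values $3$ and $-1$, its second derivative is at most $4$, and
\begin{equation}
\ln g(e^u)\le\max(3u,-u)\, ,\qquad\ln g(e^u)\le2u^2\, .
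\label{gbounds}
\end{equation}
We exploit these bounds by rescaling before each step, an idea borrowed from the scaled Newton iteration for the polar decomposition \cite{BX08}.\\

\noindent{\bf Method for the calculation of the generating function}\\

Choose $J\ne0$ and $q>0$. Start from
\begin{equation}
x_i^{(0)}=\sqrt{d_i/\rho}\quad(i\in S)\, ,\qquad\Delta_0=\frac12\ln\frac{\|J\|}{d_{\min}(1-e^{-q})}\, ,
\label{start}
\end{equation}
with arbitrary positive values outside $S$. Then iterate
\begin{equation}
\begin{cases}
x^{(k+1)}=\big(e^{\Delta_k/4}x^{(k)}\big)^+\, ,\quad\Delta_{k+1}=\tfrac34\Delta_k&\text{if }\Delta_k>1\, ,\\[3pt]
x^{(k+1)}=\big(e^{\Delta_k/2}x^{(k)}\big)^+\, ,\quad\Delta_{k+1}=\tfrac12\Delta_k^2&\text{if }\Delta_k\le1\, .
\end{cases}
\label{method}
\end{equation}
The counting parameters, fluxes and mean currents are read from (\ref{readout}).\\

{\bf Corollary 1}: For $k\ge1$ we have $x^{(k)}\le x^*\le e^{\Delta_k}x^{(k)}$ on all states. For $0<\epsilon<1$, the accuracy $\Delta_k\le\epsilon$ is reached after at most
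\begin{equation}
\big\lceil\log_{4/3}\max(\Delta_0,1)\big\rceil+\big\lceil\log_2\log_2(2/\epsilon)\big\rceil
\label{count}
\end{equation}
linear systems. This number does not depend on $\bar P$.\\

{\it Demonstration}: By (\ref{apriori}) the enclosure holds on $S$ for $k=0$. Assume that it holds on $S$ at step $k$.
After rescaling, $\ln r_i$ lies in $[-3\Delta_k/4,\Delta_k/4]$ in the first case of (\ref{method}), and in $[-\Delta_k/2,\Delta_k/2]$ in the second.
Theorem 2 and (\ref{gbounds}) then give the enclosure at step $k+1$, on all states.
The first term of (\ref{count}) brings $\Delta_k$ to at most $1$, and $m$ further steps give $\Delta\le2\cdot2^{-2^m}$. $\square$\\

The closest analyses that we know of concern the scaling equation $Mx=1/x$ for a symmetric M-matrix $M$.
Vladu \cite{V25} solves it by path following, in a number of steps of order $N^{1/3}$ up to logarithmic factors. Liu, Sidford and Tu \cite{LST26} recently obtained a near-optimal parallel algorithm, also based on Newton steps along a path.
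In that equation the nonlinearity is confined to the diagonal.
In (\ref{main}) it couples neighboring states, and the cancellation provided by (\ref{amgm}) is what removes this coupling from the bound.
To our knowledge, the inequality (\ref{universal}) and the count (\ref{count}) are new.\\

{\bf Example (continued).} On the ring $\Delta_0=\frac12\ln[N/(1-e^{-q})]$.
The same value holds for a uniform current on a disordered periodic lattice of any dimension, where the number of cycles is of order $N$.
If $N\le10^9$ and $q\ge10^{-20}$, then $\Delta_0<34$.
By (\ref{count}), $13+6=19$ linear systems determine every $x_i^*$ to relative accuracy $10^{-18}$, however strong the disorder.

\section{Dynamics with prescribed currents}

To solve (\ref{poly}) for a given current, it remains to find the root $q^*$ of $n(q)=1$.
This requires control of the curvature of $n$.
All quantities in the next statement are evaluated at $x=x^*(q)$, and $\bar w_{ij}=(w_i+w_j)/2$.\\

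{\bf Lemma}: For every $q>0$,
\begin{equation}
\ddot n=\frac32\sum_ip_i(w_i-1)^2+\frac12\sum_ib_i(w_i^3-w_i)+\sum_{ij}\frac{b_{ij}c_{ij}}{t_{ij}}\,\bar w_{ij}^3\, .
\label{nddot}
\end{equation}
Moreover,
\begin{equation}
\max_iw_i\le\frac{2N}{1-e^{-q}}\, ,\qquad0<\ddot n\le\frac{9N}{1-e^{-q}}\,|\dot n|\, .
\label{curv}
\end{equation}

{\it Demonstration}: Let $f''$ be the second derivative of $f$ in the direction $\dot x$.
Differentiating (\ref{main}) twice gives $H\ddot x=f''-\rho x-2\rho\dot x$.
Since $H\dot x=-\rho x$ and $H$ is symmetric, $\rho x\cdot\ddot x=-\dot x\cdot H\ddot x$. Therefore
\begin{equation}
\ddot n=\rho\big(|x|^2+6x\cdot\dot x+6|\dot x|^2\big)-2\dot x\cdot f''=\sum_ip_i\left[\tfrac32(w_i-1)^2-\tfrac12\right]+\sum_iw_ix_if_i''\, .
\label{step}
\end{equation}
A term of $f_i$ has the form $\sqrt{u^2+v^2}$ with $u=a_{ij}/x_i$ and $v=W_{ij}x_j$.
In the direction $\dot x$ we have $u'=uw_i/2$, $u''=uw_i^2/2$, $v'=-vw_j/2$ and $v''=0$.
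The second derivative of this term is $uu''(u^2+v^2)^{-1/2}+(uv'-vu')^2(u^2+v^2)^{-3/2}$, whence
\[
x_if_i''=\sum_jb_{ij}\left(\frac{w_i^2}2+\frac{c_{ij}}{t_{ij}}\,\bar w_{ij}^2\right).
\]
We insert this in (\ref{step}), symmetrize in $i$ and $j$, and use $\sum_ip_i=\sum_ib_iw_i$. This gives (\ref{nddot}). All its terms are nonnegative and the first is positive, since $w_i>1$.

Let $U=H^{-1}$. The series for $H^{-1}$ expresses $U_{ij}$ as a sum of positive weights over the walks from $i$ to $j$.
Cutting at the first visit to $k$ shows that the walks through $k$ contribute $U_{ik}U_{kj}/U_{kk}$.
Hence $U_{ik}U_{kj}\le U_{kk}U_{ij}$, the known path product inequality \cite{JS99}.
Summing over $k$ gives $U^2\le({\rm tr}\,U)\,U$ entrywise, with ${\rm tr}\,U\le N/(\rho-1)$.
By (\ref{w}), $x=U(2b/x)$ and $wx=2\rho Ux$. Thus $wx\le2\rho({\rm tr}\,U)\,x$, which is the first bound in (\ref{curv}).

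For the second bound, (\ref{w}) and (\ref{ndot}) give
\[
2(n+|\dot n|)=(wx)^TH(wx)=2\sum_ib_iw_i^2+\frac12\sum_{ij}c_{ij}(w_i-w_j)^2\, ,
\]
so that $\sum_ib_iw_i(w_i-1)\le|\dot n|$.
Let $\Omega=\max_iw_i$. The first term of (\ref{nddot}) is at most $\frac32\Omega|\dot n|$, and the second is at most $\Omega|\dot n|$.
Since $bc/t\le\min(b,c)$, the third is at most
\[
\Omega\sum_{ij}\frac{b_{ij}c_{ij}}{t_{ij}}\,w_i^2\le\Omega\sum_{ij}\big[c_{ij}w_i+b_{ij}w_i(w_i-1)\big]\le2\Omega|\dot n|\, .
\]
Altogether $\ddot n\le\frac92\Omega|\dot n|$. $\square$\\

{\bf Theorem 3}: Let $0<\|J\|<1$ and $0<\epsilon\le1/2$, and set
\begin{equation}
\mu=1-\|J\|\, ,\qquad\Lambda=\ln\frac1{\bar\pi_{\min}\,d_{\min}\,\mu\,\epsilon}\, .
\end{equation}
The values of $q^*$, $\gamma$ and all the fluxes $F_{ij}$ solving (\ref{poly}) can be calculated to relative accuracy $\epsilon$ from
\begin{equation}
O\big(\ln\Lambda\,\ln(N\Lambda)\big)
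\end{equation}
linear systems of the form (\ref{newton}). The implied constant is absolute.\\

{\it Demonstration}: By (\ref{bracket}), $q^*$ lies between $q_-=\frac12\phi_{\min}\|J\|^2$ and $q_+=\ln(1/\mu)$.
The numbers $\ln(1/q_-)$, $q_+$ and $\ln N$ are all $O(\Lambda)$, and so is $\Delta_0$ on this interval. Set
\[
h_0=\frac{\epsilon\,q_-}{100N}\, ,\qquad\eta=\frac{\mu h_0^2}{100}\, .
\]
By Corollary 1, $O(\ln\Lambda)$ linear systems give $x^*(q)$ and $n(q)$ with relative error at most $\eta$. We denote the calculated value of $n$ by $\tilde n$.

It suffices to locate $q^*$ within $h_0$.
Indeed, (\ref{curv}) gives $|d\ln x_i^*/dq|\le2N/q_-$ on the interval. The logarithmic derivative of $F_{ij}=t_{ij}+J_{ij}/2$ with respect to $x_ix_j$ is $F_{ji}/t_{ij}\le2$.

We first bisect in the variable $\ln q$.
By (\ref{ndot}) the function $(n-\|J\|)e^q$ is nonincreasing, so that
\[
|n(q)-1|\ge\mu\big(1-e^{-|q-q^*|}\big)\, .
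\]
If a trial point has $|\tilde n-1|\le2\eta$, then $|n-1|\le4\eta$ and $|q-q^*|\le8\eta/\mu\le h_0$, and we stop.
Otherwise $\tilde n-1$ has the sign of $n-1$, and the bisection proceeds correctly.
After $O(\ln(N\Lambda))$ bisections the bracket $[q_1,q_2]$ satisfies $q_2/q_1-1\le1/[18N(1+q_+)]$.
Fix $\kappa=9N/(1-e^{-q_1})\le9N(1+1/q_1)$. The width $h$ of the bracket then obeys $\kappa h\le1/2$, and $0<\ddot n\le\kappa|\dot n|$ on the bracket.

We now interpolate linearly.
On any such bracket $|\dot n|$ varies by a factor less than $2$. It is therefore at least $\mu/2$, by (\ref{ndot}) at $q^*$.
Let $n_1\ge1\ge n_2$ be the values of $n$ at the ends, and let $\hat q=q_1+h(n_1-1)/(n_1-n_2)$.
The error of linear interpolation gives
\[
|\hat q-q^*|\le\frac{h^2}8\,\frac{\max\ddot n}{\min|\dot n|}\le\frac{\kappa h^2}4\, .
\]
Suppose that $h\ge h_0$.
Since $n_1-n_2\ge\mu h/2$, the errors on $n_1$ and $n_2$ are at most $\eta n_1\le3\eta(n_1-n_2)/(\mu h)$.
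They shift $\hat q$ by at most $12\eta/\mu\le\kappa h^2/4$.
Intersecting with the old bracket, we obtain a new one of width at most $\kappa h^2$.
The number $\kappa h\le1/2$ is thus squared at each step, and $O(\ln\Lambda)$ steps give $h\le h_0$.
In total $n$ has been evaluated $O(\ln(N\Lambda))$ times. $\square$\\

The linear systems need not be solved exactly.
We use the following theorem of Spielman and Teng \cite{ST14}.
Let $M$ be a symmetric, diagonally dominant, positive definite $N\times N$ matrix with $m$ nonzero entries, and write $\|y\|_M^2=y^TMy$.
A randomized algorithm returns $\tilde y$ with $\|\tilde y-M^{-1}u\|_M\le\xi\|M^{-1}u\|_M$ in expected time $O(m\ln^cN\ln(1/\xi))$, where $c$ is an absolute constant.\\

{\bf Corollary 2}: The value $q^*$, the fluxes and the counting parameters can be calculated to absolute accuracy $\epsilon$ in an expected number $(N+E)\,\Lambda^{O(1)}$ of arithmetic operations and evaluations of elementary functions.\\

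{\it Demonstration}: We apply the solver to $\diag(\phi)H\diag(\phi)$. Since the eigenvalues of $H$ are at least $\rho-1$, the calculated step $\tilde x$ satisfies
\[
|\tilde x-x^+|\le2\xi\,|b/x|/(\rho-1)\, .
\]
During the calculation $b_i\le1$, while $\rho-1$ and the active components of $x$ and $x^+$ are at least $e^{-O(\Lambda)}$.
A choice $\xi=e^{-O(\Lambda)}$ therefore gives any prescribed absolute accuracy $e^{-O(\Lambda)}$ on all states, and an error at most $\eta'=\eta^2/40$ on $\ln x_i^+$ for $i\in S$.
Only the active components enter the next step.
Multiplying them by $e^{-\eta'}$ restores the enclosure on $S$, with $\Delta_{k+1}$ increased by $2\eta'$.
As long as $\Delta_k\ge\eta/10$, this changes $\Delta_{k+1}$ by at most $5\Delta_k^2$, and by at most $\Delta_k^2/20$ when $\Delta_k\ge\eta$. The order of the count (\ref{count}) is thus unchanged.

These accuracies determine $n$ to relative accuracy $\eta$ and the fluxes to absolute accuracy $\epsilon$.
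The $\theta_{ij}$ vanish unless both states are active, and each $s_\alpha$ is a sum of at most $N$ of them. It therefore suffices to replace $\epsilon$ by $\epsilon/N$, which at most doubles $\Lambda$.
All the $s_\alpha$ are obtained in $O(N+E)$ operations by first summing $\theta$ along the spanning tree. $\square$

\section{A bound on the nonlinear response coefficients}

Reference \cite{A23} expands the affinities in powers of the currents around equilibrium.
The vector $w$, which requires one more linear system, gives the first two coefficients along the direction of the current around any nonequilibrium state.

Let $P$ be an irreducible chain in which each transition has a reverse, with current $J\ne0$ and covariance matrix $C$.
Move within its equivalence class so that the current becomes $\tau J$, and let
\begin{equation}
A(\tau)=\sum_\alpha J_\alpha A_\alpha(\tau J)
\end{equation}
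be the affinity conjugate to the amplitude $\tau$.
Consider also the current $\sum_\alpha y_\alpha G_\alpha$ with $\pmb y=C^{-1}\pmb J$, and denote by $K_1,K_2,K_3$ its first three cumulants per step under $P$.
It has the smallest relative variance $K_2/K_1^2$ among all currents and is known as the hyperaccurate current \cite{BP19,BF22}.
On a network with a single cycle it is a multiple of the cycle current.\\

{\bf Theorem 4}: With $\tau=1/n(q)$, and with $\dot n$ and $\ddot n$ given by (\ref{ndot}) and (\ref{nddot}),
\begin{equation}
A'(\tau)=\frac{2n^3}{|\dot n|}\, ,\qquad\frac{\tau A''(\tau)}{A'(\tau)}=\frac{n\ddot n}{\dot n^2}-3>-\frac32\, .
\label{response}
\end{equation}
The cumulants of the hyperaccurate current satisfy
\begin{equation}
\frac{K_2}{K_1^2}=\sum_i\pi_i(w_i-1)\, ,\qquad K_1K_3<\frac32\,K_2^2\, ,
\label{skew}
\end{equation}
where $w$ is evaluated at $q^*$. The constant $3/2$ is optimal in both inequalities.\\

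{\it Demonstration}: By Theorem 1, the point $\pmb s(\tau)$ with $\nabla q=\tau\pmb J$ corresponds to $\tau=1/n(q)$, and $A=2\pmb J\cdot\pmb s$.
The chain rule gives $dq/d\tau=\tau A'/2$, while $dq/d\tau=n^2/|\dot n|$.
This yields $A'$, and a logarithmic derivative yields the expression for $\tau A''/A'$.
The last two terms of (\ref{nddot}) are positive. The Cauchy--Schwarz inequality and (\ref{ndot}) then give
\[
n\ddot n>\frac32\,n\sum_ip_i(w_i-1)^2\ge\frac32\,\dot n^2\, .
\]

Now differentiate $\nabla q(\pmb s(\tau))=\tau\pmb J$ twice at $\tau=1$, where $n=1$ and $p=\pi$.
We find $\pmb s'=\pmb y$ and $C\pmb s''=-\nabla^3q[\pmb y,\pmb y,\cdot\,]$.
Hence $K_1=K_2=A'/2=1/|\dot n|$ and $K_3=-A''/2$, so (\ref{skew}) follows from (\ref{response}).

For optimality, take a ring of three states and attach a trap to each of them.
From a ring state the chain jumps to each ring neighbor with probability $1/4$ and to its trap with probability $1/2$. It leaves a trap with probability $\delta$ and stays there otherwise.
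By uniqueness the solution of (\ref{main}) has the symmetry of the ring. Eliminating the traps, we obtain
\[
n=\frac{3|J|\,\rho\,R'(\rho)}{\sqrt{R(\rho)^2-1/4}}\, ,\qquad R(\rho)=\rho-\frac{\delta}{2(\rho-1+\delta)}\, .
\]
Set $q=\delta^{3/4}\zeta$ and let $\delta\to0$.
Then $\delta^{1/2}n\to\sqrt3\,|J|\,\zeta^{-2}$, uniformly for complex $\zeta$ near $1$, so the derivatives converge as well.
The ratio $n\ddot n/\dot n^2$, which does not depend on the scale of $J$, tends to $3/2$. $\square$\\

In words, the differential conductance $d\tau/dA$ always grows more slowly than $\tau^{3/2}$ along an equivalence class.
The inequality $n\ddot n>\frac32\dot n^2$ states that $n^{-1/2}$ is concave, a nonlinear analogue of the concavity of the secular function in trust-region methods \cite{MS83}.
The earlier bounds on third cumulants of classical networks that we are aware of concern a single cycle, and rest on numerical evidence when the transitions are bidirectional \cite{BS15,WB21,P22}.
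The bound (\ref{skew}) is proved for every topology. It applies to the hyperaccurate current, and we make no claim for the other currents of a multicyclic network.\\

{\bf Example (continued).} The inequality $K_1K_3<\frac32K_2^2$ holds for the current of any disordered ring, with or without side branches.
For the homogeneous ring with mean velocity $v$ we have $\gamma=1-v^2$ and $w_i=1/v^2$.
Our formulas give $K_2/K_1^2=(1-v^2)/v^2$ and $K_1K_3/K_2^2=-2v^2/(1-v^2)$, which are the values for a biased random walk.\\

In summary, the polynomial system of Ref.~\cite{A23} can be solved on any network, with guaranteed error bounds, by a short sequence of resistor-network problems.
The result rests on (1) variables in which the stationarity condition is convex, (2) a cancellation that removes the transition probabilities from the Newton error, and (3) an exact expression for the curvature of the normalization, which also bounds the nonlinear response.

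Our operation counts assume exact arithmetic, and we report no numerical experiments.
As in Ref.~\cite{A23}, the input is a current and the counting parameters are an output.
Whether $q(\pmb s)$ can be calculated at a prescribed $\pmb s$ with a doubly logarithmic number of linear systems remains open.

\end{document}
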